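# Output feedback for incrementally quadratic systems: separation without growth conditions and lossless convex synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Açıkmeşe and Corless proved that an observer inequality and a controller inequality yield an input-to-state stable (ISS) output-feedback loop. They need an extra hypothesis that forces the nonlinearity to be globally Lipschitz. We show that their controller can have finite escape time without this hypothesis, and that a modified controller with the same gains is always ISS. For a large class of multipliers, including that of monotone maps of arbitrary growth, we obtain global exponential stability and a linear ISS gain independent of the nonlinearity. Finally, for classes defined by one multiplier, we characterize by linear matrix inequalities (LMIs) the decay rates and gains that a common quadratic Lyapunov function can certify, over all nonlinear controllers of all orders.

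## 1. Setting and previous results

Consider

$$\dot x=Ax+Bu+Ep(Hx)+Gw,\qquad y=Cx+Fw, \tag{1}$$

where $x\in\mathbb R^n$ and $w$ is measurable and essentially bounded. The known map $p:\mathbb R^{n_q}\to\mathbb R^{n_p}$ is continuous, with $p(0)=0$. This is the plant of [1], with the known term $Du$ subtracted from $y$.

For a symmetric block matrix $M$, put

$$\sigma_M(q,\pi)=q^\top M_{11}q+2\pi^\top M_{21}q+\pi^\top M_{22}\pi .$$

We say that $p$ *admits* the multiplier $M$ if $\sigma_M(q-q',p(q)-p(q'))\ge0$ for all $q,q'$. Let $\mathcal P(M)$ be the set of all such $p$. The form $\ell^2|q|^2-|\pi|^2$ describes $\ell$-Lipschitz maps, and $2q^\top\pi$ describes monotone maps.

### The theorem of Xu, Açıkmeşe and Corless

After undoing their changes of variables, the LMIs of [1] say the following. There are multipliers $M^o,M^c$ admitted by $p$, matrices $X,P\succ0$, gains $L_1,L_2,K_1,K_2$, and constants $\alpha_o,\alpha_c,\mu_o,\mu_c>0$ such that

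$$2e^\top X(Ae+E\pi+Gw+L_2r)+\alpha_oe^\top Xe+\sigma_{M^o}(He+L_1r,\pi)\le\mu_o|w|^2, \tag{2}$$

$$2x^\top P\big(Ax+E\pi+Gw+B(K_1x+K_2\pi)\big)+\alpha_cx^\top Px+\sigma_{M^c}(Hx,\pi)\le\mu_c|w|^2 \tag{3}$$

for all $e,x,\pi,w$, where $r=Ce+Fw$. The observer is

$$\dot{\hat x}=A\hat x+Bu+Ep(s)-L_2r,\qquad s=H\hat x-L_1r,\qquad r=y-C\hat x. \tag{4}$$

The main theorem of [1] assumes in addition that the multipliers have a block diagonal parameterization and that $M^c_{22}\prec0$. It concludes that $u=K_1\hat x+K_2p(H\hat x)$ makes the loop ISS, with a quadratic Lyapunov function. Theorem 2 of [1] uses another parameterization and assumes $M^o_{22}\prec0$.

Either definiteness condition forces $p$ to be globally Lipschitz. A remark in [1] removes the condition if $K_2=0$, or if there is no disturbance and $p$ satisfies a growth bound.

### Other work

- Giaccagli, Andrieu, Tarbouriech and Astolfi [2] prove an LMI separation principle for incrementally sector-bounded maps and monotone maps of bounded slope.
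- Gokhale, Proskurnikov, Kawano and Bullo [3, Theorem 3] prove a separation principle for general contracting controllers and observers. It requires a globally Lipschitz feedback law.
- For monotone maps of unbounded slope, Arcak and Kokotović [4], Praly and Arcak [5] and Arcak [6] give conditions for global asymptotic stability of certainty-equivalence designs.
- Shima, Davydov and Bullo [7] give necessary and sufficient LMIs for contraction under *state* feedback, for Lipschitz-type classes.
- Joint optimization of the output-feedback loop is a nonconvex problem in [1, Proposition 2] and in the recent funnel synthesis of [8].

## 2. Results

The first result removes the extra hypotheses of both theorems of [1].

**Theorem 1.** Assume only (2) and (3). Then the observer (4), together with

$$u=K_1\hat x+K_2\,p(s), \tag{5}$$

makes the closed loop forward complete and ISS with respect to $w$.

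The only change from [1] is the point at which the feedback evaluates $p$. Example 1 shows that the original feedback fails.

The gain in Theorem 1 depends on the growth of $p$. The next results remove this dependence and optimize the gain.

A *controller* is any pair of maps $u=\kappa(\xi,y)$, $\dot\xi=g(\xi,y)$, with $\xi\in\mathbb R^k$ and $k\ge0$. A *one-copy controller* has $k=n$ and the form

$$s=D_1\xi+D_2y,\qquad (u,\dot\xi)=\Theta_1\xi+\Theta_2y+\Theta_3\,p(s),$$

with constant matrices $D_i,\Theta_i$.

Fix a weight $Q\succeq0$. For $\alpha,\mu>0$, an *$(\alpha,\mu)$-certificate* is a positive definite quadratic form $V(x,\xi)\ge x^\top Qx$ such that

$$\dot V+\alpha V-\mu|w|^2\le0\qquad\text{at every }(x,\xi,w). \tag{6}$$

This is the type of inequality proved in [1]. It gives

$$x(t)^\top Qx(t)\le V(t)\le\exp(-\alpha t)V(0)+(\mu/\alpha)\|w\|_\infty^2 .$$

Define the quadratic form

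$$\Phi_{P,M}(x,\pi,w)=2x^\top P(Ax+E\pi+Gw)+\alpha x^\top Px-\mu|w|^2+\sigma_M(Hx,\pi),$$

and consider two conditions that contain no gains:

$$\Phi_{X,M^o}\le0\quad\text{on }\ \mathcal Z_o=\{(x,\pi,w):Cx+Fw=0\}, \tag{O}$$

$$\Phi_{P,M^c}\le0\quad\text{on }\ \mathcal Z_c=\{(x,\pi,w):B^\top Px=0\}. \tag{C}$$

By restriction, (2) implies (O) at $(\alpha_o,\mu_o)$, and (3) implies (C) at $(\alpha_c,\mu_c)$.

**Theorem 2.** Suppose that (O) and (C) hold at $(\alpha,\mu)$, and that

$$X\succeq P\succ0,\qquad P\succeq Q,\qquad M^o_{22}\preceq M^c_{22},\qquad \ker M^o_{12}\cap\ker M^o_{22}=\{0\}.$$

Let $0<\alpha'<\alpha$ and $\mu'>\mu$. Then some one-copy controller has an $(\alpha',\mu')$-certificate for every $p$ that admits $M^c$ and $M^o-M^c$. The controller matrices and the certificate do not depend on $p$.

**Corollary 3.** Assume (2), (3) and one of the following.

1. $M^o=\sum_i a_iM^i$ is nonsingular and $M^c=\sum_i b_iM^i$. Here the sums are finite, $a_i>0$, $b_i\ge0$, $M^i_{22}\preceq0$, and $p$ admits each $M^i$.
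2. $p$ is globally Lipschitz.

Then for every $0<\alpha<\min(\alpha_o,\alpha_c)$, some one-copy controller has an $(\alpha,\mu)$-certificate for some $\mu$.

Case 2 contains every plant covered by Theorems 1 and 2 of [1]. Case 1 includes monotone maps of arbitrary growth, and componentwise monotone maps with independent positive diagonal multipliers.

The last theorem shows that no controller improves on Theorem 2. Fix $M$ and assume:

- **(H1)** $M$ has $n_q$ positive and $n_p$ negative eigenvalues, and $M_{22}\preceq0$.
- **(H2)** $He\ne0$ for some $(e,w)$ with $Ce+Fw=0$.
- **(H3)** $\ker E\cap\ker M_{22}=\{0\}$.

(H1) holds for the Lipschitz and monotone classes and for nondegenerate sectors. (H2) says that $y$ does not reveal the argument of $p$. (H3) is automatic if $M_{22}\prec0$ or $E$ has full column rank.

**Theorem 4.** Assume (H1)–(H3). If one of the following holds at $(\alpha,\mu)$, then all three hold at every $(\alpha',\mu')$ with $0<\alpha'<\alpha$ and $\mu'>\mu$.

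- **(a)** There are $k$ and a form $V$ on $\mathbb R^{n+k}$ such that, for each $p\in\mathcal P(M)$, some controller has $V$ as a certificate. The maps $\kappa,g$ may depend on $p$ arbitrarily and need no regularity.
- **(b)** (O) and (C) hold with $M^o=\tau_oM$ and $M^c=\tau_cM$, where
$$X\succeq P\succ0,\qquad P\succeq Q,\qquad \tau_o\ge\tau_c\ge0,\qquad\tau_o>0.$$
- **(c)** One set of one-copy controller matrices and one certificate work for all $p\in\mathcal P(M)$.

For fixed $\alpha$, the infimum of $\mu$ in (b) is computed by two semidefinite programs.

**What is borrowed and what is new.** Copying the nonlinear block into the controller and eliminating the controller matrices is the method of gain scheduling [9, 10]. Chu and Glover [11] used it for discrete-time systems with repeated scalar Lipschitz nonlinearities. When $M^c_{22}\prec0$, Theorem 2 is an adaptation of that method.

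To my knowledge, three things are new:

- Theorem 1.
- The singular case of Theorem 2 and Corollary 3, which permits unbounded slopes.
- The converse in Theorem 4, which ranges over arbitrary nonlinear controllers.

We use three classical facts.

- **Projection lemma [12].** Let $T$ be a quadratic form and $b,m$ linear maps on a finite-dimensional space. If $T$ is negative definite on $\ker b$ and on $\ker m$, then $T+2b^\top\Theta m$ is negative definite for some matrix $\Theta$.
- **Dines' theorem [13].** The joint range of two quadratic forms on a real vector space is a convex cone.
- **Kirszbraun's theorem [14].** A Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same constant.

## 3. Proof of Theorem 1

Let $e=x-\hat x$. Then $r=Ce+Fw$, $Hx-s=He+L_1r$, and

$$\dot e=Ae+E\big(p(Hx)-p(s)\big)+Gw+L_2r .$$

Use (2) with $\pi=p(Hx)-p(s)$. The multiplier term is nonnegative, so

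$$\tfrac{d}{dt}\,e^\top Xe\le-\alpha_oe^\top Xe+\mu_o|w|^2 .$$

Put $a=\frac12\min(\alpha_o,\alpha_c)$. For some constant $c$ and almost every $t$,

$$|e(t)|+|r(t)|\le c\big(\exp(-at)|e(0)|+\|w\|_\infty\big). \tag{7}$$

Next put $d=-L_1r$, so that $s=H\hat x+d$. We apply the incremental constraint to the two points $s$ and $d$, whose difference is exactly $H\hat x$. With $\pi=p(s)-p(d)$, this gives $\sigma_{M^c}(H\hat x,\pi)\ge0$. By (4) and (5),

$$\dot{\hat x}=(A+BK_1)\hat x+(E+BK_2)\pi+h,\qquad h=(E+BK_2)\,p(-L_1r)-L_2r .$$

The forcing $h$ depends on $r$ alone. It satisfies $|h|\le\rho(|r|)$ for the class-$\mathcal K_\infty$ function

$$\rho(z)=(1+\|L_2\|)z+\max_{|v|\le z}|(E+BK_2)\,p(-L_1v)| .$$

Write $|v|_P^2=v^\top Pv$. Inequality (3) with $w=0$ gives

$$\tfrac d{dt}|\hat x|_P^2\le-\alpha_c|\hat x|_P^2+2|\hat x|_P|h|_P .$$

Therefore

$$|\hat x(t)|_P\le\exp(-at)|\hat x(0)|_P+\int_0^t\exp(-a(t-\tau))\,|h(\tau)|_P\,d\tau .$$

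Insert (7), use $\rho(z+z')\le\rho(2z)+\rho(2z')$, and split the integral at $t/2$. For some constant $c'$,

$$|\hat x(t)|\le c'\Big[\exp(-at)|\hat x(0)|+\exp(-\tfrac{at}2)\rho\big(2c|e(0)|\big)+\rho\big(2c\exp(-\tfrac{at}2)|e(0)|\big)+\rho\big(2c\|w\|_\infty\big)\Big].$$

This bound and (7) hold along every maximal solution. Hence solutions are global, and the two bounds form an ISS estimate for $(\hat x,e)$. ∎

## 4. Proofs of Theorem 2 and Corollary 3

When $M^c_{22}$ is singular, the closed-loop matrix inequality cannot be strict, so the projection lemma does not apply directly. We first cancel the singular directions exactly. This is done through the choice of $s$ and a term proportional to $p(s)$.

**Step 0: creating slack.** Setting $x=0$, $w=0$ in (C) gives $M^c_{22}\preceq0$. Since $M^o_{22}\preceq M^c_{22}$,

$$\mathcal N_o:=\ker M^o_{22}\ \subseteq\ \mathcal N_c:=\ker M^c_{22}.$$

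Let $\Pi_o,\Pi_c$ be the orthogonal projections onto these spaces. Take $1<\lambda<\mu'/\mu$ and put $N=\lambda M^o-M^c$. This matrix has three properties.

- Every $p$ in the statement admits $N$, because $N=(\lambda-1)M^c+\lambda(M^o-M^c)$.
- $N_{22}\preceq(\lambda-1)M^o_{22}\preceq0$ and $\ker N_{22}=\mathcal N_o$.
- $N_{12}$ is injective on $\mathcal N_o$ for all but finitely many $\lambda$. Indeed, $M^o_{12}$ is injective there, so some maximal minor of the restriction is a nonzero polynomial in $\lambda$.

Fix such a $\lambda$. Then $\Pi_oN_{21}$ maps onto $\mathcal N_o$, so there is a matrix $R$ with $\Pi_oN_{21}R=\Pi_o$.

Rename $\lambda X,\lambda M^o$ as $X,M^o$. Now $N=M^o-M^c$ and $S:=X-P\succ0$. Let $\Phi_o,\Phi_c$ denote $\Phi_{X,M^o},\Phi_{P,M^c}$ formed with $(\alpha',\mu')$. For some $\varepsilon>0$,

$$\Phi_j(x,\pi,w)\le-\varepsilon(|x|^2+|w|^2)\quad\text{on }\mathcal Z_j,\qquad j\in\{o,c\}. \tag{8}$$

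Put $\Gamma_o=E^\top X+M^o_{21}H$ and $\Gamma_c=E^\top P+M^c_{21}H$. Adding $\nu\in\mathcal N_j$ to $\pi$ changes $\Phi_j$ by $2\nu^\top\Gamma_jx$. Since $\Phi_j$ is bounded above on $\mathcal Z_j$,

$$\Pi_o\Gamma_ox=0\ \text{ if }Cx+Fw=0,\qquad \Pi_c\Gamma_cx=0\ \text{ if }B^\top Px=0. \tag{9}$$

By the first identity, there is a matrix $\Lambda$ with $\Pi_o\Gamma_ox=\Lambda(Cx+Fw)$ for all $x,w$.

**Step 1: the Lyapunov function and the argument $s$.** Let $e=x-\xi$, so that $y-C\xi=Ce+Fw$. Define

$$V=x^\top Px+e^\top Se,\qquad s=H\xi+R\big(\Pi_o\Gamma_c\xi+\Lambda(y-C\xi)\big).$$

The form $V$ is positive definite and $V\ge x^\top Qx$. Moreover,

$$s=H\xi+R\Pi_o\gamma,\qquad \gamma:=\Gamma_c\xi+\Gamma_oe .$$

Write $v=(u,\dot\xi)$ and $b=\big(B^\top(Px+Se),\,-Se\big)$. Note that $b=0$ if and only if $e=0$ and $B^\top Px=0$.

For independent variables $(x,\xi,w,\tilde\pi,\hat\pi)$, with $\pi=\tilde\pi+\hat\pi$, define the quadratic form

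$$T=2(Px+Se)^\top(Ax+E\pi+Gw)+\alpha'V-\mu'|w|^2+\sigma_{M^c}(Hx,\pi)+\sigma_N(Hx-s,\tilde\pi).$$

When $\pi=p(Hx)$ and $\hat\pi=p(s)$, both multiplier terms are nonnegative. Hence

$$\dot V+\alpha'V-\mu'|w|^2\le T+2b^\top v. \tag{10}$$

**Step 2: cancelling the singular directions.** Add $\nu\in\mathcal N_o$ to $\tilde\pi$. Since $M^c_{22}\nu=N_{22}\nu=0$, the change in $T$ is

$$2\nu^\top\big[E^\top(Px+Se)+M^c_{21}Hx+N_{21}(Hx-s)\big]=2\nu^\top\big[\gamma-N_{21}R\Pi_o\gamma\big]=0 .$$

Now add $\nu\in\mathcal N_c$ to $\hat\pi$. The change in $T$ is $2\nu^\top\Pi_c(\Gamma_cx+E^\top Se)$. By (9), the linear map $\Pi_c(\Gamma_cx+E^\top Se)$ vanishes whenever $b=0$. It therefore equals $J^\top b$ for some matrix $J$.

Put $\tilde\pi'=(I-\Pi_o)\tilde\pi$ and $\hat\pi'=(I-\Pi_c)\hat\pi$. We have shown that

$$T(x,\xi,w,\tilde\pi,\hat\pi)=T(x,\xi,w,\tilde\pi',\hat\pi')+2b^\top J\Pi_c\hat\pi. \tag{11}$$

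**Step 3: the remaining directions.** Let $T'$ be the restriction of $T$ to $\tilde\pi'\in\mathcal N_o^\perp$, $\hat\pi'\in\mathcal N_c^\perp$. Let $m=(\xi,\,Cx+Fw,\,\hat\pi')$, a vector available to the controller. We check the two hypotheses of the projection lemma.

If $m=0$, then $e=x$, $s=0$ and $Cx+Fw=0$. Thus $T'=\Phi_o(x,\tilde\pi',w)$. By (8), this is negative unless $x=0$ and $w=0$. In that case it equals $\tilde\pi'^\top M^o_{22}\tilde\pi'$, which is negative unless $\tilde\pi'=0$.

If $b=0$, then $\xi=x$ and $B^\top Px=0$. By (9) and $\Pi_o=\Pi_o\Pi_c$, we have $s=Hx$. Thus

$$T'=\Phi_c(x,\tilde\pi'+\hat\pi',w)+\tilde\pi'^\top N_{22}\tilde\pi' .$$

This is negative unless $x$, $w$ and $\tilde\pi'$ all vanish. In that case it equals $\hat\pi'^\top M^c_{22}\hat\pi'$, which is negative unless $\hat\pi'=0$.

The projection lemma gives $\Theta$ with $T'+2b^\top\Theta m\le0$. Choose

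$$(u,\dot\xi)=-J\Pi_c\,p(s)+\Theta\big(\xi,\ y,\ (I-\Pi_c)p(s)\big).$$

This is a one-copy controller, and (10) and (11) give (6) at $(\alpha',\mu')$. None of the matrices depends on $p$. ∎

**Proof of Corollary 3.** Conditions (O) and (C) hold, and each is preserved by positive scaling of its data. Scale $(P,M^c,\mu_c)$ so that $P\succeq Q$.

In case 1, scale $(X,M^o,\mu_o)$ until $X\succeq P$ and $a_i\ge b_i$ for every $i$. Apply Theorem 2 with the smaller of the two rates and the larger of the two values of $\mu$.

In case 2, let $\ell$ be a Lipschitz constant of $p$. Replace $M^o$ by $M^o+\varepsilon\,\mathrm{diag}((\ell^2+1)I,-I)$. For small $\varepsilon>0$, (O) still holds with an arbitrarily small loss of rate. Since (O) forced $M^o_{22}\preceq0$, we now have $M^o_{22}\prec0$.

On increments $(\delta q,\delta p)$ of $p$, we have $\sigma_{M^o}\ge\varepsilon|\delta q|^2$ and $|\sigma_{M^c}|\le c|\delta q|^2$ for some $c$. So after a large scaling of $(X,M^o,\mu_o)$, the map $p$ admits $M^o-M^c$, and also $M^o_{22}\preceq M^c_{22}$ and $X\succeq P$. Apply Theorem 2. ∎

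**Remark (tracking).** Let $(x_*,u_*)$ be any undisturbed trajectory of (1). The maps $q\mapsto p(Hx_*(t)+q)-p(Hx_*(t))$ admit the same multipliers as $p$. Since (6) is a pointwise inequality, Theorem 2 gives global exponential tracking of $x_*$ with the same matrices, rate and gain.

## 5. Proof of Theorem 4

Theorem 2 gives (b)⇒(c) with arbitrarily small loss in $(\alpha,\mu)$, and (c)⇒(a) is trivial. It remains to prove (a)⇒(b) with arbitrarily small loss, and the convexity claim. Write $\sigma=\sigma_M$.

**Lemma 5.** Assume (H1).

1. There is a matrix $\Delta$ with $\sigma(q,\Delta q)>0$ for all $q\ne0$.
2. Suppose finitely many points $(q_i,\pi_i)$, one of which is $(0,0)$, satisfy $\sigma(q_i-q_j,\pi_i-\pi_j)>0$ for $i\ne j$. Then some $p\in\mathcal P(M)$ has $p(q_i)=\pi_i$ for all $i$.

*Proof.* Choose linear coordinates $(a,b)\in\mathbb R^{n_q}\times\mathbb R^{n_p}$ in which $\sigma=|a|^2-|b|^2$, and write $q=U_1a+U_2b$. Since $M_{22}\preceq0$, the equation $q=0$ implies $|a|\le|b|$. Hence $U_1$ is invertible and $\|U_1^{-1}U_2\|\le1$.

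Let $\phi$ have Lipschitz constant less than one. By the contraction principle, $a=U_1^{-1}(q-U_2\phi(a))$ has a unique solution, continuous in $q$. So the set $\{b=\phi(a)\}$ is the graph of a continuous map $q\mapsto\pi$ satisfying the incremental constraint.

Taking $\phi=0$ proves part 1. In part 2, the finite map $a_i\mapsto b_i$ has Lipschitz constant less than one, and Kirszbraun's theorem extends it to the required $\phi$. ∎

Assume (a). Write $V=x^\top Xx+2x^\top U\xi+\xi^\top Y\xi$ and set $P=X-UY^{-1}U^\top$, with $P=X$ if $k=0$. Since $x^\top Px=\min_\xi V(x,\xi)$, we have $X\succeq P\succ0$ and $P\succeq Q$. For $z=(x,\pi,w)$, abbreviate $\sigma(Hx,\pi)$ to $\sigma(z)$.

**Step 1: two states that the controller cannot distinguish.** We claim that, for $z\in\mathcal Z_c$ and $\delta\in\mathcal Z_o$,

$$\sigma(\delta)>0\ \text{ and }\ \sigma(z)+\sigma(\delta)>0\quad\Longrightarrow\quad\Phi_{P,0}(z)+\Phi_{X,0}(\delta)\le0. \tag{12}$$

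Write $z=(\bar x,\bar\pi,\bar w)$ and $\delta=(e,\tilde\pi,\tilde w)$. The equation $\sigma(z+t\delta)=\sigma(z)+\sigma(\delta)$ has the form

$$\sigma(\delta)t^2+2\beta t-\sigma(\delta)=0 .$$

It has real roots $t_-<0<t_+$ with $t_+t_-=-1$. Put $(x_\pm,\pi_\pm,w_\pm)=z+t_\pm\delta$.

The points $(0,0)$ and $(Hx_\pm,\pi_\pm)$ satisfy the hypothesis of Lemma 5, because $\sigma(z+t_\pm\delta)>0$ and $(t_+-t_-)^2\sigma(\delta)>0$. So some $p\in\mathcal P(M)$ has $p(Hx_\pm)=\pi_\pm$.

Take the controller that (a) assigns to this $p$, at the controller state $\xi=-Y^{-1}U^\top\bar x$. Since $\delta\in\mathcal Z_o$, the pairs $(x_+,w_+)$ and $(x_-,w_-)$ give the same output. They therefore give the same $u$ and $\dot\xi$. At $(\bar x+te,\xi)$,

$$\tfrac12\nabla_xV=P\bar x+tXe,\qquad\tfrac12\nabla_\xi V=tU^\top e,\qquad V=\bar x^\top P\bar x+2te^\top P\bar x+t^2e^\top Xe .$$

Using $B^\top P\bar x=0$, inequality (6) at the two points reads

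$$\Phi_{P,0}(z)+c\,t_\pm+t_\pm^2\,\Phi_{X,0}(\delta)\le0,$$

with the same number $c$ for both signs. All dependence on the controller is contained in $c$.

Divide each inequality by $|t_\pm|$ and add. The terms in $c$ cancel. Since $1/|t_\pm|=|t_\mp|$, the two remaining terms have the same positive coefficient. This proves (12).

**Step 2: the multipliers.** Consider

$$\mathcal D=\Big\{\big(\Phi_{P,0}(z)+\Phi_{X,0}(\delta),\ \ \sigma(z)+\sigma(\delta),\ \ \sigma(\delta)\big):z\in\mathcal Z_c,\ \delta\in\mathcal Z_o\Big\}.$$

By Dines' theorem, the ranges of $(\Phi_{P,0},\sigma)$ on $\mathcal Z_c$ and of $(\Phi_{X,0},\sigma)$ on $\mathcal Z_o$ are convex cones. The set $\mathcal D$ is a linear image of their product, so it is a convex cone. By (12), it misses the open positive orthant.

Separation gives a nonzero $(c_0,c_1,c_2)\ge0$ such that, on $\mathcal Z_c\times\mathcal Z_o$,

$$\big[c_0\Phi_{P,0}(z)+c_1\sigma(z)\big]+\big[c_0\Phi_{X,0}(\delta)+(c_1+c_2)\sigma(\delta)\big]\le0 .$$

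By (H2) and Lemma 5, some $\delta=(e,\Delta He,\tilde w)\in\mathcal Z_o$ has $\sigma(\delta)>0$. Taking this $\delta$ and $z=0$ excludes $c_0=0$, so we normalize $c_0=1$.

Setting $\delta=0$ gives (C) with $\tau_c=c_1$. Setting $z=0$ gives (O) with $\tau_o=c_1+c_2\ge\tau_c$. If $\tau_o>0$, this is (b).

**Step 3: the case $\tau_o=\tau_c=0$.** Let $\mathcal K=\{e:Ce\in\operatorname{im}F\}$. Condition (O) is now affine in $\pi$, so $E^\top Xe=0$ on $\mathcal K$. We claim that

$$\nu^\top M_{21}He=0\qquad\text{for all }\nu\in\ker M_{22},\ e\in\mathcal K. \tag{13}$$

Otherwise choose $\nu\in\ker M_{22}$ and $e,\tilde w$ with $\nu^\top M_{21}He=1$ and $Ce+F\tilde w=0$. Define

$$p(q)=\Delta q+\nu\,(\nu^\top M_{21}q)^3 .$$

This map lies in $\mathcal P(M)$. Indeed, with $f=\nu^\top M_{21}q$ and $f'=\nu^\top M_{21}q'$, the cubic term adds $2(f-f')(f^3-f'^3)\ge0$ to the incremental form.

Evaluate (6) for this $p$ at $\xi=0$, $x=E\nu+te$, $w=t\tilde w$. The output does not depend on $t$, so neither do $u$ and $\dot\xi$. Since $E^\top Xe=0$, the left side of (6) is

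$$2(E\nu)^\top X(E\nu)\,t^3+O(t^2).$$

By (H3), $E\nu\ne0$, so this is positive for large $t$. The contradiction proves (13).

By (13), $M_{21}He\in\operatorname{im}M_{22}$ for $e\in\mathcal K$. Completing the square gives $\sigma(He,\pi)\le c|e|^2$ for some $c$, all $e\in\mathcal K$ and all $\pi$. Hence, for any $\alpha'<\alpha$, condition (O) holds at $(\alpha',\mu)$ with a small $\tau_o>0$. This proves (b).

**Step 4: convexity.** Condition (O) is an LMI in $(X,\tau_o,\mu)$.

Suppose $\tau_c>0$. Put $W=P^{-1}$ and $\theta=1/\tau_c$, and write $\sigma(q,\Delta q)=|R_0q|^2$. Substitute $x=W\eta$ and $\pi=\Delta HW\eta+\theta\zeta$. Then (C) says that, for all $\eta\in\ker B^\top$ and all $\zeta,w$,

$$\begin{aligned}&2\eta^\top\big((A+E\Delta H)W\eta+\theta E\zeta+Gw\big)+\alpha\eta^\top W\eta-\mu|w|^2\\&\quad+2\zeta^\top(M_{21}+M_{22}\Delta)HW\eta+\theta\,\zeta^\top M_{22}\zeta+\theta^{-1}|R_0HW\eta|^2\le0 .\end{aligned}$$

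A Schur complement on the last term makes this an LMI in $(W,\theta,\mu)$. The other constraints in (b) become

$$\begin{pmatrix}X&I\\I&W\end{pmatrix}\succeq0,\qquad\begin{pmatrix}\tau_o&1\\1&\theta\end{pmatrix}\succeq0,\qquad Q^{1/2}WQ^{1/2}\preceq I .$$

This is the first program. If $\tau_c=0$, the substitution $x=W\eta$ alone makes (C) an LMI in $(W,\mu)$, and the middle constraint is replaced by $\tau_o>0$. This is the second program. ∎

## 6. Two examples

### Example 1: the original feedback can have finite escape time

Let $p$ be nondecreasing, take $\sigma(q,\pi)=2q\pi$ for both multipliers, and consider

$$\dot x_1=-x_1+p(q)+u,\qquad\dot x_2=-x_2+w,\qquad y=x_1,\qquad q=x_1+x_2 .$$

Choose

$$X=\begin{pmatrix}1&-1\\-1&2\end{pmatrix},\quad P=\begin{pmatrix}1&1\\1&2\end{pmatrix},\quad L_1=K_2=-2,\quad L_2=0,\quad K_1=0 .$$

With $\alpha_o=\alpha_c=1$ and $\mu_o=\mu_c=2$, inequalities (2) and (3) reduce to $-|e-Gw|_X^2\le0$ and $-|x-Gw|_P^2\le0$. This multiplier has the block diagonal parameterization [1, Remark 2]. So every hypothesis of [1, Theorem 1] holds except $M^c_{22}\prec0$.

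Take $p(q)=\exp(q)-1$, $w=0$, and the feedback $u=-2p(\hat x_1+\hat x_2)$ of [1]. In the observer, $s=q+e_1-e_2$, so $e_1=e_2=2\exp(-t)$ solves the error equation. For $t\le1$,

$$\dot q=1-q+\exp(q)\big[1-2\exp(-4\exp(-t))\big]\ \ge\ 1-q+\tfrac12\exp(q)\ \ge\ \tfrac14\exp(q).$$

From $q(0)=2$, the solution escapes to infinity by time $4\exp(-2)<1$.

No globally Lipschitz state feedback globally stabilizes this plant either, since $\exp(q)$ dominates it for $x_2=0$ and large $q$. So neither the variant of [1] with $K_2=0$ nor [3, Theorem 3] applies.

Theorem 1 and Corollary 3 both apply. An explicit one-copy controller is

$$s=\tfrac43(\xi_1+\xi_2)+\tfrac73(y-\xi_1),\qquad u=-2p(s),\qquad\dot\xi_1=-\xi_1-p(s),\qquad\dot\xi_2=-\xi_2 .$$

Let $e=x-\xi$, $S=7X-P\succ0$ and $V=x^\top Px+e^\top Se$. The first component of $Se$ is $6e_1-8e_2=6s-8q$. Hence

$$\dot V=-2V-2q\,p(q)-12(q-s)\big(p(q)-p(s)\big)+2(Px+Se)^\top Gw\ \le\ -V+14w^2 .$$

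This holds for every continuous nondecreasing $p$ with $p(0)=0$.

### Example 2: the coupling $\tau_o\ge\tau_c$ cannot be dropped

Let $\sigma=q^2-\pi^2$, $Q=\mathrm{diag}(1,0)$ and $\alpha=1$, and consider

$$\dot x_1=-x_1+p(x_2),\qquad\dot x_2=-x_2+u+w,\qquad y=x_1 .$$

Evaluate (C) at the point of $\mathcal Z_c$ with $x_1=1$, $\pi=1$, $w=0$. This gives $\tau_c(1-x_2^2)\ge x^\top Px\ge1$, so $\tau_c\ge1$. Evaluate (O) at $x=(0,1)$, $\pi=0$, $w=\frac12$. This gives $\mu\ge4\tau_o$.

Thus (b) forces $\mu\ge4$. Equality is attained by $X=P=\mathrm{diag}(1,2)$ and $\tau_o=\tau_c=1$.

Without the coupling, $X=P=\mathrm{diag}(1,2\varepsilon)$, $\tau_c=1$ and $\tau_o=\varepsilon$ satisfy (O) and (C) with $\mu=4\varepsilon$. This would wrongly predict an arbitrarily small gain.

## 7. Scope

Theorem 4 is exact for quadratic certificates common to a class $\mathcal P(M)$. It does not exclude better gains for one particular $p$, or with nonquadratic Lyapunov functions. For several simultaneous multipliers, Theorem 2 is only claimed to be sufficient. When neither case of Corollary 3 holds, Theorem 1 still gives ISS, with a possibly nonlinear gain.
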